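\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.55cm]{geometry}
\usepackage{hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathscr P}}
\newcommand\CC{{\mathscr C}}
\newcommand\XX{{\mathscr X}}
\newcommand\HH{{\mathsf H}}
\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\title{Ehrhart polynomials of matroids of fixed rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
Ferroni, Jochemko and Schr\"oter proved that the Ehrhart coefficients of a connected matroid of rank two are positive and lie between those of the minimal and the uniform matroid. In higher rank this is false. We show that it fails only in logarithmically many degrees: for every connected matroid of rank $r\geq3$ on $n$ elements, positivity and both bounds hold in all degrees from $r(r+1)\log n$ to $n-1$. The order $\log n$ is optimal for each $r\geq 3$. In particular, the maximal number of negative Ehrhart coefficients in rank $r\geq 3$ is $\Theta_r(\log n)$. We also prove that both bounds hold in all degrees after a shift of the variable that depends only on the rank, and that all real Ehrhart roots are smaller than $r-2$.
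\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $\PP\subseteq\RR^n$ be a polytope with integer vertices. By a theorem of Ehrhart~\cite{Ehrhart}, the function $t\mapsto\#(t\PP\cap\ZZ^n)$ on the nonnegative integers is a polynomial, the \textbf{Ehrhart polynomial} of $\PP$. Its coefficients need not be positive; when they are, $\PP$ is called \textbf{Ehrhart positive}. We study the \textbf{base polytope} $\PP(M)$ of a matroid $M$, whose vertices are the indicator vectors of the bases. We write $\ehr(M,t)$ for its Ehrhart polynomial.

De Loera, Haws and K\"oppe~\cite{DHK} conjectured that base polytopes are Ehrhart positive. Ferroni~\cite{FerroniMinimal} proposed the stronger statement that every connected matroid $M$ of rank $r$ on $n$ elements satisfies
\begin{equation}\label{eq:bounds}
[t^j]\ehr(T_{r,n},t)\ \leq\ [t^j]\ehr(M,t)\ \leq\ [t^j]\ehr(U_{r,n},t)
\end{equation}
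for all $j$, where $T_{r,n}$ is the minimal and $U_{r,n}$ the uniform matroid. Ferroni, Jochemko and Schr\"oter~\cite[Theorem~1.2]{FJS} proved this for $r=2$, whereas Ferroni~\cite{FerroniNot} found negative coefficients in every rank $r\geq3$.

Most later results concern special classes. Ehrhart positivity was proved for lattice path matroids by Ferroni, Morales and Panova~\cite{FMP} and for positroids by Li and Shao~\cite{LiShao}. The upper bound in \eqref{eq:bounds} holds for paving matroids~\cite{DMV} and lattice path matroids~\cite{FMP}. For arbitrary matroids, the results we know of cover a bounded number of coefficients. The four highest coefficients are positive~\cite{CastilloLiu}, so is the linear one~\cite{CastilloTodd,JR}, and Panzer~\cite{Panzer} proved \eqref{eq:bounds} for $j=1$.

Our main result extends the rank two theorem to all connected matroids, with the exception of $O(r^2\log n)$ coefficients. Logarithms are natural.

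\begin{theorem}\label{thm:main}
Let $M$ be a connected matroid of rank $r\geq3$ on $n$ elements, let $j\leq n-1$, and put $J(\tau):=r\bigl(\sqrt{\tau\log(n/r)}+\sqrt2\bigr)^2$.
\begin{enumerate}[(i)]
\item If $j\geq J(r-2)$, then $0<[t^j]\ehr(M,t)\leq[t^j]\ehr(U_{r,n},t)$, with equality only if $M$ is uniform.
\item If $j\geq J(r-1)$, then $[t^j]\ehr(T_{r,n},t)\leq[t^j]\ehr(M,t)$.
\end{enumerate}
In particular, all of these inequalities hold for $j\geq r(r+1)\log n$.
\end{theorem}

Together with \cite{FJS}, this gives \eqref{eq:bounds} for every $r\geq2$ and all $j\geq4r(r-2)\log n$. By duality one may also use the corank in place of the rank.

A second extension covers all coefficients but shifts the variable. We write $p\preceq q$ if no coefficient of $q-p$ is negative.

\begin{theorem}\label{thm:shift}
Let $M$ be a connected matroid of rank $r\geq3$ on $n$ elements. Then
\begin{enumerate}[(i)]
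\item $0\preceq\ehr(M,t+r-2)\preceq\ehr(U_{r,n},t+r-2)$,
\item $\ehr(T_{r,n},t+r-1)\preceq\ehr(M,t+r-1)$.
\end{enumerate}
In particular, every real root of $\ehr(M,t)$ is smaller than $r-2$.
\end{theorem}

For general lattice polytopes of dimension $d$, Liu and Zhang~\cite{LiuZhang} showed that the least integer shift which guarantees nonnegative coefficients is $\lfloor(d-1)/2\rfloor$. The shifts in Theorem~\ref{thm:shift} do not depend on the dimension.

The logarithm in Theorem~\ref{thm:main} cannot be avoided in any rank.

\begin{theorem}\label{thm:sharp}
Let $r\geq3$ and $\frac{r(2r-5)}{2r-3}<c<c'<\frac{r(r-2)}{r-1}$. For every sufficiently large $n$ there is a connected representable matroid $M$ of rank $r$ on $n$ elements such that $[t^j]\ehr(M,t)<0$ whenever $c\log n\leq j\leq c'\log n$.
\end{theorem}

Thus, among connected matroids of a fixed rank $r\geq3$, both the largest degree and the largest number of negative coefficients have order exactly $\log n$. We do not determine the leading constant. For the largest degree, our two bounds differ by the factor $r-1+o(1)$.

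The proofs of Theorems~\ref{thm:main} and~\ref{thm:shift} rest on a recursion for the lattice points of Postnikov's trimmed polytopes~\cite{Postnikov}. It is a discrete analogue of computing a volume by coning over the facets, as in~\cite{Lasserre}. We place the apex according to the point of maximal entropy in $\PP(M)$. This expresses $\ehr(M,t)$ as a nonnegative combination of real-rooted polynomials with controlled roots, to which the barrier method of Marcus, Spielman and Srivastava~\cite{MSS} applies.

For the lower bound we split off Schur functions of hook shape. This step is motivated by the links between hooks, the beta invariant, the Tutte polynomial and lattice points in \cite{Speyer,BEST,CameronFink}. Larson and Stapledon~\cite{LS} recently proved that the Schur coefficients of every matroid are nonnegative. Combined with the Riemann--Roch formula of \cite{BEST}, their theorem offers another route to nonnegativity at the larger shift $r-1$. Our proofs do not use these results.\\

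\noindent\textbf{Outline:} Section~\ref{sec:prelim} fixes notation and introduces the entropy of a matroid. The counting formulas are derived in Section~\ref{sec:formulas}. Parts (i) and (ii) of Theorems~\ref{thm:main} and~\ref{thm:shift} are proved in Sections~\ref{sec:positivity} and~\ref{sec:minimal}, respectively, and Theorem~\ref{thm:sharp} in Section~\ref{sec:negative}. Section~\ref{sec:open} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matroids}
We follow the terminology of \cite{Oxley}. Unless stated otherwise, $M$ has ground set $E$ of size $n$, rank function $\rk$, rank $r$ and \textbf{nullity} $\nu=n-r$. We write $M|S$, $M/S$ and $M^*$ for restriction, contraction and dual. A set is \textbf{spanning} if it has rank~$r$. The matroid is \textbf{connected} if $\rk S+\rk(E\setminus S)>r$ for all $\emptyset\neq S\subsetneq E$. In that case, for each $e\in E$ one of $M\setminus e$ and $M/e$ is connected \cite[Theorem~4.3.1]{Oxley}.

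Crapo's \textbf{beta invariant} is $\beta(M)=(-1)^r\sum_{S\subseteq E}(-1)^{|S|}\rk S$. For $n\geq2$ it is nonnegative, equals $\beta(M^*)$, and vanishes exactly when $M$ is disconnected~\cite{Crapo}.

\subsection{Matroid polytopes}
With $x(S)=\sum_{e\in S}x_e$ we have
\[
t\PP(M)=\{x\in\RR^E: x(E)=tr,\ x(S)\leq t\rk S\text{ for all }S\subseteq E\}.
\]
For $x\geq0$ it suffices to impose the inequalities for flats. If $M$ is connected, then $\dim\PP(M)=n-1$. A set $S$ is \textbf{tight} for $x\in t\PP(M)$ if $x(S)=t\rk S$. Tight sets are closed under union and intersection. The face on which $S$ is tight is $t\PP(M|S)\times t\PP(M/S)$.

The polytope of the \textbf{minimal matroid} $T_{r,n}$ is cut out of $\PP(U_{r,n})$ by a single inequality $x(S)\leq 1$ with $|S|=\nu$; see \cite{FerroniMinimal}. Sorting the lattice points by $m=x(S)$ gives
\begin{equation}\label{eq:minimal}
\ehr(T_{r,n},t)=\sum_{m=0}^t\binom{m+\nu-1}{\nu-1}\binom{m+r-1}{r-1}.
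\end{equation}

\subsection{Entropy}
We define the \textbf{entropy} of $M$ by
\[
\HH(M):=\max_{b\in\PP(M)}\sum_{e\in E}-b_e\log b_e\ \geq\ 0 .
\]
We also put $\eta(m):=\sum_{k=1}^m\frac1{k+1}$, which is increasing and concave in $m\geq 0$.

\begin{lemma}\label{lem:entropy}
Let $M$ be a matroid of rank $r\geq1$.
\begin{enumerate}[(a)]
\item $\HH(M|S)+\HH(M/S)\leq\HH(M)\leq r\log(n/r)$ for all $S\subseteq E$.
\item If $M$ is loopless, $b$ attains the maximum, and $e$ is not a coloop, then $\HH(M\setminus e)\leq\HH(M)-b_e$.
\item If $M$ is loopless, then $\HH(M)\geq\eta(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the left side is a maximum over a face of $\PP(M)$, and the upper bound is Jensen's inequality.

In (b), all coordinates of $b$ are positive, since $M$ is loopless and $-x\log x$ has infinite slope at $0$. Let $b'\in\PP(M)$ with $b'_e=0$. The derivative of the entropy at $b$ in the direction $b'-b$ is at most zero, which says that $-\sum_f b'_f\log b_f\leq\HH(M)$. Moreover,
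\[
-b'_f\log b'_f\leq-b'_f\log b_f+b_f-b'_f .
\]
Summing over $f\neq e$ bounds the entropy of $b'$ by $\HH(M)+(r-b_e)-r$.

For (c), let $\nu\geq1$. Removing the coloops changes neither side, so assume there are none. Some $e$ has $b_e\geq\frac r{r+\nu}\geq\frac1{1+\nu}$, and we conclude by (b) and induction.
\end{proof}

\section{Ehrhart polynomials}\label{sec:formulas}
\noindent
This section contains the three counting formulas that we need. Let $z\colon2^E\to\ZZ$ be submodular with $z(\emptyset)=0$. We write $z|S$ for its restriction to subsets of $S$, and $z/S$ for the function $A\mapsto z(A\cup S)-z(S)$ on subsets of $E\setminus S$. Put
\[
\XX(z):=\{x\in\ZZ^E: x(E)=z(E)-1,\ x(S)\leq z(S)-1\text{ for all }S\neq\emptyset\}
\]
and $N(z):=\#\XX(z)$. In the language of \cite{Postnikov}, $N(z)$ counts the lattice points of the \textbf{trimmed} base polytope of $z$.

\begin{proposition}\label{prop:recursion}
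For every $u\in\RR^E$ with $u(E)=z(E)-2$,
\[
(n-1)\,N(z)=\sum_{\emptyset\neq S\subsetneq E}\bigl(z(S)-1-u(S)\bigr)\,N(z|S)\,N(z/S).
\]
\end{proposition}

\begin{proof}
Let $\mathscr Y$ be the finite set of all $y\in\ZZ^E$ with $y(E)=z(E)-2$ and $y(S)\leq z(S)-1$ for $S\neq\emptyset$. Call a nonempty set $S$ \emph{saturated} for $y$ if $y(S)=z(S)-1$. By submodularity, two saturated sets that intersect have a saturated union. Hence the maximal saturated sets are disjoint.

Fix $\emptyset\neq S\subsetneq E$. If $S$ is a maximal saturated set for $y\in\mathscr Y$, then $y\in\XX(z|S)\times\XX(z/S)$. Conversely, a point $y$ of this product satisfies
\[
y(A)\leq z(A\cap S)+z(A\cup S)-z(S)-1\leq z(A)-1\qquad\text{for }A\neq\emptyset .
\]
So $y\in\mathscr Y$, and $S$ is a maximal saturated set for $y$.

The right side of the claim is therefore the sum of $y_i-u_i$ over all pairs $(y,i)\in\mathscr Y\times E$ such that $i$ lies in a saturated set for $y$. Since $y(E)=u(E)$, it is also the sum of $u_i-y_i$ over the remaining pairs. Those are exactly the pairs $(x-e_i,i)$ with $x\in\XX(z)$ and $i\in E$, where $e_i$ is the unit vector. Each $x$ contributes $u(E)-x(E)+n=n-1$.
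\end{proof}

For $I\subseteq E$ let $\delta_I(S)=1$ if $S\cap I\neq\emptyset$, and $\delta_I(S)=0$ otherwise. This function is submodular. For integers $t\geq1$ we set
\[
N(M,I):=N(t\rk+\,\delta_I).
\]
If $I\neq\emptyset$, this is the number of lattice points of $t\PP(M)$ whose nonempty tight sets all meet $I$. Translation by $e_i$ shows that $N(M,\emptyset)=N(M,\{i\})$. By inclusion-exclusion over faces, each $N(M,I)$ is a polynomial in $t$, and
\[
N(M,E)=\ehr(M,t).
\]
The family is closed under the recursion. Indeed, for $z=t\rk+\,\delta_I$ we have $N(z|S)=N(M|S,I\cap S)$, while $N(z/S)$ equals $N(M/S,\emptyset)$ if $S$ meets $I$ and $N(M/S,I)$ otherwise.

Two special cases follow from the definition. In rank zero, $N(M,I)$ is $0$ or $1$. If $M=M_1\oplus M_2$ on nonempty sets $E_1,E_2$, then
\begin{equation}\label{eq:sum}
N(M,I)=\begin{cases}N(M_1,I\cap E_1)\,N(M_2,I\cap E_2)&\text{if $I$ meets both $E_1$ and $E_2$,}\\0&\text{otherwise.}\end{cases}
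\end{equation}

\begin{lemma}\label{lem:peel}
For $i\in I$ we have
\[
N(M,I)=N(M,\emptyset)+\sum_{S\not\ni i,\ S\cap I\neq\emptyset}N(M|S,I\cap S)\,N(M/S,\emptyset).
\]
\end{lemma}

\begin{proof}
Sort the lattice points of $t\PP(M)$ by the largest tight set $S$ that avoids $i$. The points with a given $S$ are the pairs $(x',x'')\in t\PP(M|S)\times t\PP(M/S)$ such that every nonempty tight set of $x''$ contains $i$. There are $N(M/S,\emptyset)$ choices for $x''$. A tight set that misses $I$ lies in $S$. Hence the pair is counted by $N(M,I)$ exactly when all nonempty tight sets of $x'$ meet $I$. For $S\neq\emptyset$ this forces $S\cap I\neq\emptyset$.
\end{proof}

The complement of $\PP(M)$ in the hypersimplex $\PP(U_{r,n})$ splits into pieces of the same kind. This takes the place of the separation property used in rank two in \cite{FJS}. For $F\subseteq E$ let $M_F$ be the \textbf{free product} of $M/F$ and $M|F$, due to Crapo and Schmitt~\cite{CrapoSchmitt}. It is the matroid of rank $r$ on $E$ in which $S$ has rank
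\[
\min\bigl\{\rk(S\cup F)-\rk F+|S\cap F|,\ \ r-\rk F+\rk(S\cap F)\bigr\}.
\]
Note that $M_E=M$, and that $E\setminus F$ has rank $r-\rk F$ in $M_F$.

\begin{lemma}\label{lem:strata}
We have $\ehr(U_{r,n},t)-\ehr(M,t)=\sum_{\emptyset\neq F\subsetneq E}N(M_F,F)$.
\end{lemma}

\begin{proof}
Let $x$ be a lattice point of $t\PP(U_{r,n})$. The function $g(S)=x(S)-t\rk S$ is supermodular, so it has a largest maximizer. This maximizer is nonempty because $g(E)=g(\emptyset)$. Since $g(S)\leq g(S\cap F)+g(S\cup F)-g(F)$, the largest maximizer is $F$ if and only if
\begin{equation}\label{eq:maximizer}
g(S)\leq g(F)\ \text{ for }S\subseteq F,\qquad g(S\cup F)<g(F)\ \text{ for }\emptyset\neq S\subseteq E\setminus F .
\end{equation}
As $0\leq x_e\leq t$ and $x(E)=rt$, the weak forms of these inequalities say precisely that $x\in t\PP(M_F)$. Strictness in the second family says that no nonempty subset of $E\setminus F$ is tight in $M_F$. So $N(M_F,F)$ points satisfy \eqref{eq:maximizer}. The term $F=E$ is $\ehr(M,t)$.
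\end{proof}

\section{Ehrhart positivity}\label{sec:positivity}
\noindent
We now prove positivity and the upper bound. Fix a real number $\tau\geq1$. For $H\geq0$ and an integer $K\geq0$, let $\CC_\tau(H,K)$ be the convex cone generated by the monic polynomials, including $1$, with the following two properties:
\begin{itemize}
\item all roots are real and at most $\tau$;
\item after discarding at most $K$ roots, the remaining roots $\xi$ are smaller than $\tau$ and satisfy $\sum_\xi(\tau-\xi)^{-1}\leq H$.
\end{itemize}
Roots are counted with multiplicity. These cones grow with $H$ and $K$, and
\[
\CC_\tau(H,K)\cdot\CC_\tau(H',K')\subseteq\CC_\tau(H+H',K+K').
\]
For $a,b\geq0$ the polynomial $a+b(t-\tau)$ lies in $\CC_\tau(0,1)$. If $a\geq1$, it also lies in $\CC_\tau(b,0)$.

\begin{lemma}\label{lem:barrier}
Let $f\in\CC_\tau(H,K)$ with $H,K>0$. Then $f(t+\tau)\succeq0$, and $[t^j]f>0$ whenever $(\sqrt{\tau H}+\sqrt K)^2\leq j\leq\deg f$.
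\end{lemma}

\begin{proof}
It suffices to treat a generator $f$, for which the first claim is clear. For the second we use the following barrier step; see \cite{MSS}. Let $p$ be real-rooted of degree at least two, let $\theta$ exceed its roots, and suppose $p'(\theta)/p(\theta)\leq\Lambda$. Then $\theta'=\theta-1/\Lambda$ exceeds the roots of $p$ and $p'$, and $p''(\theta')/p'(\theta')\leq\Lambda$.

To see this, let $\xi$ be the largest root of $p$. On $(\xi,\infty)$ write $g=p/p'=(\sum_k w_k)^{-1}$, where $w_k=(t-\xi_k)^{-1}$ and $\xi_k$ runs over the roots. By the Cauchy--Schwarz inequality,
\[
g''=2g^3\Bigl(\bigl(\textstyle\sum w_k^2\bigr)^2-\sum w_k\sum w_k^3\Bigr)\leq0 .
\]
From $1/\Lambda\leq g(\theta)<\theta-\xi$ we get $\theta'>\xi$. Concavity gives $1/\Lambda\leq g(\theta')+g'(\theta')/\Lambda$. Since $p''/p'=(1-g')/g$, the step follows.

Now put $\sigma=\sqrt{\tau K/H}$, $\theta=\tau+\sigma$ and $\Lambda=H+K/\sigma$. Then $f'(\theta)/f(\theta)\leq\Lambda$ and $\theta\Lambda=(\sqrt{\tau H}+\sqrt K)^2$. For $\theta\Lambda\leq j<\deg f$, applying the step $j$ times shows that all roots of $f^{(j)}$ are smaller than $\theta-j/\Lambda\leq0$. Hence $f^{(j)}(0)>0$. The case $j=\deg f$ is trivial.
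\end{proof}

Next we choose the apex $u$ in Proposition~\ref{prop:recursion}. The uncrossing argument below goes back to Edmonds~\cite{Edmonds}.

\begin{lemma}\label{lem:apex}
Let $M$ be connected of rank $r\geq2$, let $b\in\PP(M)$ have maximal entropy, and let $z=t\rk+\,\delta_I$. Assume that either $I=\emptyset$ and $\tau\geq r-1$, or $E\setminus I$ is not spanning and $\tau\geq\max\{1,r-2\}$. Then there is a vector $u$, affine in $t$, such that $u(E)=z(E)-2$ and the polynomials $\ell_S(t):=z(S)-1-u(S)$ satisfy
\[
\ell_S\in\CC_\tau(0,1)\ \text{ for }\emptyset\neq S\subsetneq E,\qquad\ell_{E\setminus e}\in\CC_\tau(b_e,0)\ \text{ for }e\in E.
\]
\end{lemma}

\begin{proof}
For $S\neq\emptyset$ put $f(S)=\tau\rk S+\delta_I(S)-1\geq0$. Let $v$ be a coordinatewise maximal vector with $v\geq0$ and $v(S)\leq f(S)$ for all $S\neq\emptyset$. Every element lies in a set where equality holds, and equality passes to the union of two intersecting such sets. So the maximal ones form a partition $S_1,\dots,S_k$ of $E$.

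We claim that $v(E)\geq f(E)-1$. This is clear for $k=1$. Otherwise $d=\sum_l\rk S_l-r\geq1$ by connectivity. If $\kappa$ of the parts miss $I$, then
\[
v(E)=\tau r+\tau d-\kappa\ \geq\ \tau r+\tau+d-1-\kappa .
\]
Every part has positive rank, and the ranks of the parts meeting $I$ add up to at least $\rk I$. Hence $\kappa\leq r+d-\rk I$. For $I=\emptyset$ we obtain $v(E)\geq\tau r-2$. In the other case $\rk I\geq2$, because $M$ is connected and $E\setminus I$ is not spanning, and we obtain $v(E)\geq\tau r-1$. This proves the claim.

Scale $v$ down so that $v(E)=f(E)-1\geq 0$, and set $u=v+(t-\tau)b$. Then $u(E)=z(E)-2$ and
\[
\ell_S=\bigl(f(S)-v(S)\bigr)+(t-\tau)\bigl(\rk S-b(S)\bigr)\in\CC_\tau(0,1).
\]
Under either hypothesis, every spanning set $S$ has $z(S)=z(E)$. As $M$ has no coloops, $\ell_{E\setminus e}=1+u_e=1+v_e+b_e(t-\tau)$.
\end{proof}

In the recursion, a deletion is now paid for by a loss of entropy. Every other step splits the rank, and this can happen at most $r-1$ times.

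\begin{proposition}\label{prop:cone}
Let $M$ have rank $r\geq1$, let $I\subseteq E$ and $\tau\geq1$. Assume that $\tau\geq r-1$, or that $\tau\geq r-2$ and $E\setminus I$ is not spanning. Then
\[
N(M,I)\in\CC_\tau(\HH(M),2r-1).
\]
\end{proposition}

\begin{proof}
We use induction on $n$ with $\tau$ fixed. The hypothesis holds for every matroid of rank between $1$ and $r-1$, whatever the subset.

If $M$ is disconnected, we apply \eqref{eq:sum} and Lemma~\ref{lem:entropy}(a). Either both summands have smaller positive rank, or one has rank zero and the other inherits the hypothesis.

If $M=U_{1,n}$, we may assume $I\neq\emptyset$. Then $N(M,I)=\sum_{k=n-|I|}^{n-1}\binom{t+k-1}{k}$. Discarding the root $0$ shows that each summand lies in $\CC_\tau(\eta(n-1),1)$, and Lemma~\ref{lem:entropy}(c) applies.

Let $M$ be connected with $r\geq2$, and suppose first that $I=\emptyset$ or that $E\setminus I$ is not spanning. We apply Proposition~\ref{prop:recursion} with $u$ from Lemma~\ref{lem:apex}. If $S$ is not spanning, then $M|S$ and $M/S$ have positive ranks $r_1$ and $r_2$ with sum $r$. The term of $S$ then lies in
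\[
\CC_\tau(0,1)\cdot\CC_\tau(\HH(M|S),2r_1-1)\cdot\CC_\tau(\HH(M/S),2r_2-1)\subseteq\CC_\tau(\HH(M),2r-1).
\]
If $S$ is spanning, then $z/S=0$. So $N(z/S)=0$ unless $S=E\setminus e$, in which case the term is $\ell_{E\setminus e}\,N(M\setminus e,I\setminus e)$. The pair $(M\setminus e,I\setminus e)$ satisfies the hypothesis. Thus the term lies in $\CC_\tau(b_e+\HH(M\setminus e),2r-1)$, and we conclude by Lemma~\ref{lem:entropy}(b).

In the remaining case $I\neq\emptyset$ and $\tau\geq r-1$, and we use Lemma~\ref{lem:peel}. Its first term has just been treated. The others lie in the cone by induction and Lemma~\ref{lem:entropy}(a).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}(i) and~\ref{thm:shift}(i)]
Apply Proposition~\ref{prop:cone} with $\tau=r-2$ to the pairs $(M_F,F)$ with $F\neq\emptyset$. This is allowed: $M$ is loopless, so $E\setminus F$ is not spanning in $M_F$. By Lemmas~\ref{lem:strata} and~\ref{lem:entropy}(a), both $\ehr(M,t)$ and $\ehr(U_{r,n},t)-\ehr(M,t)$ lie in $\CC_{r-2}(r\log(n/r),2r)$. The first polynomial has degree $n-1$. So does the second unless $M$ is uniform, as one sees by comparing volumes. Lemma~\ref{lem:barrier} now gives the inequalities. The statement on real roots follows because $\ehr(M,r-2)>0$.
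\end{proof}

\section{Minimal matroids}\label{sec:minimal}
\noindent
To prove the lower bound we extract an explicit polynomial from the recursion. It depends only on the Tutte polynomial of $M$, which makes it easy to compare with \eqref{eq:minimal}.

\subsection{The Tutte polynomial}
We use the normalization
\[
\Theta_M:=\sum_{A\subseteq E}(-Y)^{r-\rk A}(1+Y)^{\rk A}(1-X)^{|A|-\rk A}X^{\nu-|A|+\rk A}.
\]
Adding a loop or a coloop does not change $\Theta_M$. For all other elements $e$ we have $\Theta_M=X\Theta_{M\setminus e}+(1+Y)\Theta_{M/e}$. Hence $\Theta_M=1+(X+Y)\,Q_M(X,1+Y)$, where $Q_M=0$ if $M$ consists of loops and coloops, and otherwise
\begin{equation}\label{eq:Q}
Q_M(X,Z)=1+X\,Q_{M\setminus e}(X,Z)+Z\,Q_{M/e}(X,Z).
\end{equation}
It follows that $Q_M=\sum_{a<\nu,\,c<r}q_{a,c}X^aZ^c$ with $q_{a,c}\geq0$, and that $Q_{M^*}(X,Z)=Q_M(Z,X)$.

For $\nu,r\geq1$ let $G_{\nu,r}:=(X+Y)X^{\nu-1}Y^{r-1}$, so that
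\begin{equation}\label{eq:GG}
G_{\nu,r}\,G_{\nu',r'}=G_{\nu+\nu'-1,\,r+r'}+G_{\nu+\nu',\,r+r'-1}.
\end{equation}
Put $g_M=1$ if $n=1$, put $g_M=0$ if $M$ is disconnected, and put $g_M=\beta(M)G_{\nu,r}$ otherwise. Thus $g_M$ is homogeneous of degree $n-1$.

\begin{lemma}\label{lem:tutte}
\begin{enumerate}[(a)]
\item For each $i\in E$ we have $\Theta_M=\sum_{S\not\ni i}\Theta_{M|S}\,g_{M/S}$.
\item If $M$ is connected and $n\geq2$, then $q_{a,c}\geq1$ for all $0\leq a<\nu$ and $0\leq c<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let a bar denote division by $(-Y)^rX^\nu$, with the rank and nullity of the matroid in question. Then $\overline\Theta_{M|S}=\sum_{A\subseteq S}\pi(A)$, where $\pi(A)=(-1-\frac1Y)^{\rk A}(\frac1X-1)^{|A|-\rk A}$. For $A\not\ni i$ put
\[
\gamma(A):=\tfrac1X-\bigl(\tfrac1X+\tfrac1Y\bigr)\bigl(\rk(A\cup i)-\rk A\bigr),
\]
so that $\pi(A)\gamma(A)=\pi(A)+\pi(A\cup i)$. We have
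\[
\overline g_{M/S}=\sum_{S\subseteq A\subseteq E\setminus i}(-1)^{|A\setminus S|}\gamma(A).
\]
This is immediate for $S=E\setminus i$, and otherwise it is the definition of $\beta(M/S)$. M\"obius inversion yields $\sum_{A\subseteq S\subseteq E\setminus i}\overline g_{M/S}=\gamma(A)$. Therefore
\[
\sum_{S\not\ni i}\overline\Theta_{M|S}\,\overline g_{M/S}=\sum_{A\not\ni i}\pi(A)\gamma(A)=\overline\Theta_M .
\]

(b) For $n=2$ we have $Q_M=1$. For $n\geq3$ we may assume by duality that $M\setminus e$ is connected for some $e$. Then \eqref{eq:Q} and induction settle $a\geq1$. Contraction creates no coloops, so \eqref{eq:Q} also gives $Q_M(0,Z)=1+Z+\dots+Z^{r-1}$.
\end{proof}

\begin{lemma}\label{lem:slopes}
Let $M$ be connected with $r,\nu\geq2$, and write $\beta=\beta(M)$. There are $m_1,m_2\geq\beta$ such that, whenever $u(E)=rt-2$ and $\ell_S=t\rk S-1-u(S)$,
\[
\sum_{\emptyset\neq S\subsetneq E}\ell_S\,g_{M|S}\,g_{M/S}=\bigl(m_1t+(\nu-1)\beta\bigr)G_{\nu-1,r}+\bigl(m_2t-(r-1)\beta\bigr)G_{\nu,r-1}.
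\]
\end{lemma}

\begin{proof}
All sums run over nonempty proper subsets. Let $w_S=\beta(M|S)\beta(M/S)\geq0$, where the factor of a one-element matroid is read as $1$. By \eqref{eq:GG}, the left side is $L_1G_{\nu-1,r}+L_2G_{\nu,r-1}$ with
\[
L_1=\sum_{|S|\geq2}w_S\ell_S,\qquad L_2=\sum_{|S|\leq n-2}w_S\ell_S .
\]
By Lemma~\ref{lem:tutte}(a) and induction, $\Theta_M$ has degree at most $n-1$. Its homogeneous parts of degrees $n-1$ and $n-2$ are $g_M$ and $\sum_{S\not\ni i}g_{M|S}g_{M/S}$, for any $i$. Put $p=q_{\nu-2,r-1}$ and $p'=q_{\nu-1,r-2}$. Comparison with $(X+Y)Q_M(X,1+Y)$ gives $q_{\nu-1,r-1}=\beta$ and the first line of
\begin{align*}
\sum_{|S|\geq2,\ i\notin S}w_S&=p,&\sum_{|S|\leq n-2,\ i\notin S}w_S&=p'+(r-1)\beta,\\
\sum_{|S|\geq2,\ i\in S}w_S&=p+(\nu-1)\beta,&\sum_{|S|\leq n-2,\ i\in S}w_S&=p'.
\end{align*}
The second line is the first one for $M^*$, because $w_S(M)=w_{E\setminus S}(M^*)$.

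By the second line, $L_1$ and $L_2$ depend on $u$ only through $u(E)=rt-2$. Their constant terms are
\[
-(2p+(\nu-1)\beta)+2(p+(\nu-1)\beta)=(\nu-1)\beta,\qquad-(2p'+(r-1)\beta)+2p'=-(r-1)\beta .
\]
Their slopes $m_1$ and $m_2$ are the respective sums of $w_S(\rk S-b(S))$, for any $b$ with $b(E)=r$. Lemma~\ref{lem:apex} with $I=\emptyset$ and $\tau=r-1$ shows that $L_2(r-1)\geq0$, that is, $m_2\geq\beta$. Finally, $\rk S-b(S)$ is unchanged when $(M,S,b)$ is replaced by $(M^*,E\setminus S,\mathbf 1-b)$. Hence $m_1(M)=m_2(M^*)\geq\beta$.
\end{proof}

\subsection{Hooks}
We use standard facts on Schur functions from \cite[Chapter~7]{EC2}. By the hook-content formula, $s_\lambda(1^t)$ is a positive multiple of $\prod_{(i,j)\in\lambda}(t+j-i)$, where $j-i$ is the \textbf{content} of the box $(i,j)$. For the hook $\lambda=(\nu,1^{r-1})$ this polynomial is
\begin{equation}\label{eq:hook}
h_{\nu,r}:=\frac{(t-r+1)(t-r+2)\cdots(t+\nu-1)}{(\nu+r-1)\,(\nu-1)!\,(r-1)!}=\sum_{m=1}^t\binom{m+\nu-2}{\nu-1}\binom{m-1}{r-1}.
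\end{equation}
The last expression counts tableaux by their corner entry. We define a linear map $\Psi$ on the ring $\RR\oplus(X+Y)\RR[X,Y]$ by $\Psi(1)=1$ and $\Psi(G_{\nu,r})=h_{\nu,r}$.

Call a polynomial \textbf{$M$-bounded} if it is a nonnegative combination of $1$ and of those $G_{\nu',r'}$ with $\eta(\nu')\leq\HH(M)$ and $r'\leq\rk M$. By Lemma~\ref{lem:entropy}(c), $g_M$ is always $M$-bounded, and so is $\Theta_M$ if $M$ is loopless.

\begin{lemma}\label{lem:hooks}
For $k=1,2$ let $M_k$ have rank $r_k\geq1$ and let $\Gamma_k$ be $M_k$-bounded.
\begin{enumerate}[(a)]
\item If $\tau\geq\max\{1,r_1-1\}$, then $\Psi(\Gamma_1)\in\CC_\tau(\HH(M_1),r_1)$.
\item If $\tau\geq r_1+r_2-1$, then
\[
\Psi(\Gamma_1)\Psi(\Gamma_2)-\Psi(\Gamma_1\Gamma_2)\in\CC_\tau\bigl(\HH(M_1)+\HH(M_2),\,2(r_1+r_2)-1\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), discard the nonnegative roots in \eqref{eq:hook}.

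The expression in (b) is bilinear and vanishes if one argument is $1$. So let $\Gamma_k=G_{\nu_k,r'_k}$ with $r_k'\leq r_k$ and $\eta(\nu_k)\leq\HH(M_k)$. By the Littlewood--Richardson rule, the product of the two hook Schur functions contains exactly two hooks, each once, namely those in \eqref{eq:GG}. The expression is thus a nonnegative combination of polynomials $s_\lambda(1^t)$ with $\lambda_2\geq2$. By the same rule, each $\lambda$ has at most $r_1+r_2$ rows and satisfies
\[
\lambda_3\leq2,\qquad\lambda_1\geq\max\{\nu_1,\nu_2\},\qquad\lambda_1+\lambda_2\leq\nu_1+\nu_2+2 .
\]
So all roots are at most $r_1+r_2-1$. The boxes of nonpositive content lie in the first two columns, and there are at most $2(r_1+r_2)-1$ of them. We discard their roots. The other boxes contribute at most $\eta(\lambda_1-1)+\eta(\lambda_2-2)$. Here $\lambda_2-2\leq\min\{\nu_1,\nu_2\}$, and the two arguments add up to less than $\nu_1+\nu_2$. By concavity the contribution is at most $\eta(\nu_1)+\eta(\nu_2)$.
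\end{proof}

\begin{proposition}\label{prop:lower}
Let $M$ have rank $r\geq1$ and let $\tau\geq\max\{1,r-1\}$. Then $\CC_\tau(\HH(M),2r)$ contains
\begin{enumerate}[(a)]
\item the polynomial $D_M:=N(M,\emptyset)-\Psi(g_M)$;
\item the polynomial $\ehr(M,t)-\Psi(\Theta_M)$, provided that $M$ is loopless.
\end{enumerate}
\end{proposition}

\begin{proof}
Both parts are proved by induction on $n$, using the identity
\begin{multline}\label{eq:telescope}
f\,N(M/S,\emptyset)-\Psi(\Gamma g_{M/S})=\bigl(f-\Psi(\Gamma)\bigr)N(M/S,\emptyset)+\Psi(\Gamma)D_{M/S}\\
+\bigl(\Psi(\Gamma)\Psi(g_{M/S})-\Psi(\Gamma g_{M/S})\bigr).
\end{multline}
Suppose that $0<\rk S<r$, that $\Gamma$ is $(M|S)$-bounded, and that $f-\Psi(\Gamma)$ lies in $\CC_\tau(\HH(M|S),2\rk S)$. Then all three terms on the right lie in $\CC_\tau(\HH(M),2r-1)$. This follows from Proposition~\ref{prop:cone}, part (a) for $M/S$, and Lemmas~\ref{lem:hooks} and~\ref{lem:entropy}(a).

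(a) We have $D_M=0$ if $n=1$ or $M$ is disconnected. The same holds for $U_{1,n}$ and $U_{r,r+1}$, where $N(M,\emptyset)$ equals $\binom{t+n-2}{n-1}$ and $\binom tr$, respectively. So let $M$ be connected with $r,\nu\geq2$. With $\ell_S$ from Lemma~\ref{lem:apex} for $I=\emptyset$, Proposition~\ref{prop:recursion} gives
\begin{multline*}
(n-1)D_M=\sum_S\ell_S\bigl(N(M|S,\emptyset)N(M/S,\emptyset)-\Psi(g_{M|S}\,g_{M/S})\bigr)\\
+\Bigl(\sum_S\ell_S\Psi(g_{M|S}\,g_{M/S})-(n-1)\beta(M)h_{\nu,r}\Bigr).
\end{multline*}
In the first line, a nonspanning $S$ contributes an element of $\CC_\tau(\HH(M),2r)$ by \eqref{eq:telescope}. A spanning $S$ contributes zero unless $S=E\setminus e$. In that case it contributes $\ell_{E\setminus e}D_{M\setminus e}$, which lies in the cone by induction and Lemma~\ref{lem:entropy}(b).

For the second line, \eqref{eq:hook} gives $(n-1)h_{\nu,r}=(t+\nu-1)h_{\nu-1,r}+(t-r+1)h_{\nu,r-1}$. By Lemma~\ref{lem:slopes}, the second line therefore equals
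\[
(m_1-\beta(M))\,t\,h_{\nu-1,r}+(m_2-\beta(M))\,t\,h_{\nu,r-1}.
\]
This lies in $\CC_\tau(\HH(M),r+1)$ by Lemma~\ref{lem:hooks}(a).

(b) Lemma~\ref{lem:peel} with $I=E$ and Lemma~\ref{lem:tutte}(a) give
\[
\ehr(M,t)-\Psi(\Theta_M)=D_M+\sum_{\emptyset\neq S\not\ni i}\bigl(\ehr(M|S,t)\,N(M/S,\emptyset)-\Psi(\Theta_{M|S}\,g_{M/S})\bigr).
\]
Each $M|S$ is loopless, so the terms with nonspanning $S$ are covered by induction and \eqref{eq:telescope}. A spanning $S$ contributes zero unless $S=E\setminus i$. Then it contributes $\ehr(M\setminus i,t)-\Psi(\Theta_{M\setminus i})$, to which induction applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}(ii) and~\ref{thm:shift}(ii)]
Let $\Theta_0=1+(X+Y)\sum_{a<\nu,\,c<r}X^a(1+Y)^c$. By \eqref{eq:hook} and Vandermonde's identity,
\[
\Psi\bigl((X+Y)X^a(1+Y)^c\bigr)=\sum_{m=1}^t\binom{m-1+a}{a}\binom{m-1+c}{c}.
\]
Summing over $a$ and $c$ and comparing with \eqref{eq:minimal} gives $\Psi(\Theta_0)=\ehr(T_{r,n},t)$. By Lemma~\ref{lem:tutte}(b), the polynomial $\Theta_M-\Theta_0$ is $M$-bounded. Proposition~\ref{prop:lower}(b) and Lemma~\ref{lem:hooks}(a) now yield
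\[
\ehr(M,t)-\ehr(T_{r,n},t)\in\CC_{r-1}(r\log(n/r),2r),
\]
and Lemma~\ref{lem:barrier} proves both statements. The last assertion of Theorem~\ref{thm:main} follows from the Cauchy--Schwarz inequality, which gives
\[
J(r-1)\leq r\Bigl(r-1+\frac2{\log r}\Bigr)\bigl(\log(n/r)+\log r\bigr)\leq r(r+1)\log n .\qedhere
\]
\end{proof}

\section{Negative coefficients}\label{sec:negative}
\noindent
The examples for Theorem~\ref{thm:sharp} are projective geometries with large parallel classes. We start from an inclusion-exclusion formula in the spirit of Derksen and Fink~\cite{DerksenFink}; for $r=2$ it is \cite[Theorem~1.1]{FJS}. For $k\in\ZZ_{\geq0}^r$ with sum $n-1$, put $K_a=k_1+\dots+k_a$ and
\[
B_k(t):=\binom{t+k_1}{k_1}\prod_{a=2}^r\binom{t+k_a-1}{k_a}\ \succeq\ 0 .
\]

\begin{lemma}\label{lem:chains}
We have $\sum_kB_k(t)=\binom{rt+n-1}{n-1}$. If $M$ is loopless, then
\[
\ehr(M,t)=\sum_{F_1\subsetneq\dots\subsetneq F_m}(-1)^m\sum_{k\,:\ K_{\rk F_l}<|F_l|\text{ for all }l}B_k(t),
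\]
where the outer sum runs over all chains of nonempty proper flats, including the empty chain.
\end{lemma}

\begin{proof}
Let $x\in\ZZ^E_{\geq0}$ with $x(E)=rt$. Call a flat $F$ \emph{violated} if $g(F)=x(F)-t\rk F>0$. Suppose that violated flats exist, and let $F_0$ be a flat maximizing $g$. By supermodularity $g(F\vee F_0)\geq g(F)$ for every flat $F$. The relations $F\subseteq F\vee F_0\supseteq F_0$ then show that the poset of violated flats is contractible \cite[\S1.5]{Quillen}. Hence the sum of $(-1)^m$ over all chains of violated flats is $1$ if $x\in t\PP(M)$, and $0$ otherwise.

Now fix a chain, and order $E$ so that its members are initial segments. Encode $x$ in the usual way by $rt$ stars and $n-1$ bars. For $a<r$, let $K_a$ be the number of bars before star number $at+1$. Each $k$ arises from exactly $B_k(t)$ words, and $F_l$ is violated if and only if $K_{\rk F_l}<|F_l|$.
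\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix a prime power $q$. Let $M_n$ be obtained by distributing $n$ elements as evenly as possible over the points of the projective geometry $\mathrm{PG}(r-1,q)$. For large $n$ this matroid is connected of rank $r$, and its lattice of flats does not depend on $n$. A flat $F$ of rank $a$, with $0<a<r$, satisfies
\[
\frac{|F|}{n}\longrightarrow p_a:=\frac{q^a-1}{q^r-1},\qquad\text{where }\ \tfrac12q^{a-r}\leq p_a\leq q^{a-r}\leq\tfrac12 .
\]

\emph{The limit $n\to\infty$.} Suppose that $j/(r\log n)\to s>0$, and consider the probability distribution
\[
\mu_n(k)=[t^j]B_k(t)\Big/[t^j]\binom{rt+n-1}{n-1}.
\]
We have $\binom{t+m-1}{m}=m^{t-1}\bigl(1/\Gamma(t)+O(1/m)\bigr)$, uniformly for bounded complex $t$. Hence, uniformly for $y=k/(n-1)$ in a compact subset of the open simplex,
\[
B_k(t)=n^{rt+1-r}\Bigl(\frac{y_1^t(y_2\cdots y_r)^{t-1}}{\Gamma(t+1)\Gamma(t)^{r-1}}+O\bigl(\tfrac1n\bigr)\Bigr),\quad\binom{rt+n-1}{n-1}=n^{rt}\Bigl(\frac1{\Gamma(rt+1)}+O\bigl(\tfrac1n\bigr)\Bigr).
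\]
For functions $\varphi$ that are analytic and uniformly bounded on $|t|<2s$, we have uniformly
\[
[t^j]\,n^{rt}\varphi(t)=\frac{(r\log n)^j}{j!}\bigl(\varphi(s)+o(1)\bigr).
\]
Indeed, apply Cauchy's formula on the circle of radius $s_n=j/(r\log n)$. Replacing $\varphi$ by the constant $\varphi(s_n)$ changes the last factor by $O\bigl(\sqrt j\int_{-\pi}^\pi|\theta|e^{j(\cos\theta-1)}d\theta\bigr)=O(j^{-1/2})$.

It follows that $n^{r-1}\mu_n(k)$ converges locally uniformly to the density of the Dirichlet distribution with parameters $(s+1,s,\dots,s)$. So $k/(n-1)$ converges to this distribution in law. Let $W_1\leq\dots\leq W_{r-1}$ be the partial sums of a random vector with this distribution. By Lemma~\ref{lem:chains},
\begin{equation}\label{eq:limit}
\frac{[t^j]\ehr(M_n,t)}{[t^j]\binom{rt+n-1}{n-1}}\longrightarrow\Phi_q(s):=\sum_{F_1\subsetneq\dots\subsetneq F_m}(-1)^m\Pr\bigl[W_{\rk F_l}<p_{\rk F_l}\text{ for all }l\bigr].
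\end{equation}

\emph{The limit $q\to\infty$.} Let $s\in[c/r,c'/r]$; all estimates below are uniform in $s$. Fix ranks $0=a_0<a_1<\dots<a_m<r$ with $m\geq1$. There are $O(q^d)$ chains with these ranks, where $d=\sum_l(a_l-a_{l-1})(r-a_l)$.

Put $W_0=0$. The increments $y_l=W_{a_l}-W_{a_{l-1}}$, together with $1-W_{a_m}$, again have a Dirichlet distribution. On the region $W_{a_m}\leq\frac12$, their density lies between two positive constant multiples of $y_1\prod_ly_l^{(a_l-a_{l-1})s-1}$. The event in \eqref{eq:limit} lies in this region and forces $y_l<q^{a_l-r}$ for all $l$. With $a=r-a_1$, its probability is therefore $O(q^{-a-sd})$. These chains thus contribute $O(q^{(1-s)d-a})$ in total.

If $a\geq2$, then $d\leq a(r-a)+\binom a2\leq a(r-\frac32)$. The contribution tends to zero, because $s>\frac{2r-5}{2r-3}$ means that $(1-s)(r-\frac32)<1$.

If $a=1$, the chain is a single hyperplane. There are at least $q^{r-1}$ hyperplanes, and each has probability at least a positive constant times $q^{-(r-1)s-1}$. As $s<\frac{r-2}{r-1}$, their contribution tends to $-\infty$.

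The empty chain contributes $1$. So we can fix $q$ such that $\Phi_q<0$ on $[c/r,c'/r]$. Suppose that for infinitely many $n$ some $j\in[c\log n,c'\log n]$ had $[t^j]\ehr(M_n,t)\geq0$. A subsequence along which $j/(r\log n)$ converges would then contradict \eqref{eq:limit}.
\end{proof}

\section{Open Questions}\label{sec:open}

\subsection{The leading constant}
Let $j_r(n)$ be the largest degree in which a connected matroid of rank $r$ on $n$ elements has a negative Ehrhart coefficient. For fixed $r\geq3$, Theorems~\ref{thm:main} and~\ref{thm:sharp} give
\[
\frac{r(r-2)}{r-1}-o(1)\ \leq\ \frac{j_r(n)}{\log n}\ \leq\ r(r-2)+o(1).
\]
Both constants vanish at $r=2$, in agreement with \cite{FJS}. We were not able to close the gap, even for $r=3$, where the two values are $\frac32$ and $3$. We expect projective geometries to be extremal.

\begin{conj}
For every $r\geq3$, the ratio $j_r(n)/\log n$ tends to $r(r-2)/(r-1)$.
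\end{conj}

\subsection{A shift independent of the rank}
Is $\ehr(M,t+1)\succeq0$ for every matroid $M$? Our recursion cannot show this term by term, since it passes through the polynomials $N(U_{k,k+1},\emptyset)=\binom tk$, which have the root $k-1$.

\end{document}
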